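# ALGEBRAIC RELATIONS BETWEEN ITERATED MELLIN TRANSFORMS OF CUSP FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin proved that iterated Mellin transforms of cusp forms satisfy shuffle relations and a functional equation. We show that these identities, together with the rule for the substitution $z\mapsto d\cdot z$, imply all algebraic relations between the transforms. This holds simultaneously for all weights, levels and lengths. Derivatives are allowed, and the arguments may be any nonconstant affine forms with rational linear part. We also determine the relations between transforms with one variable argument and arbitrary constant ones. In particular, the multiple Hecke $L$-functions of newforms are algebraically independent.

## §0. Introduction and summary

Two subjects meet here: iterated integrals of modular forms, and the independence of Dirichlet series. We begin by recalling both.

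**0.1. Iterated Mellin transforms.** For cusp forms $f_j$ of weights $k_j$ on congruence subgroups, put
$$\Lambda(f_1,\dots,f_n;s_1,\dots,s_n)=\int_{0<t_1<\dots<t_n}\ \prod_j f_j(it_j)\,t_j^{s_j}\,\frac{dt_j}{t_j}.\tag{0.1}$$
Up to the factor $(-1)^ni^{s_1+\dots+s_n}$, this entire function is the iterated Mellin transform of Manin [Ma]. It is multilinear in the forms, and products of such functions are sums over shuffles. Put $f^*(z)=(z/i)^{-k}f(-1/z)$. Inverting or rescaling the $t_j$ gives
$$\Lambda(f_1,\dots,f_n;s_1,\dots,s_n)=\Lambda(f_n^*,\dots,f_1^*;k_n-s_n,\dots,k_1-s_1),\tag{0.2}$$
$$\Lambda(f_1(dz),\dots,f_n(dz);s_1,\dots,s_n)=d^{-s_1-\dots-s_n}\Lambda(f_1,\dots,f_n;s_1,\dots,s_n)\tag{0.3}$$
for rational $d>0$. Manin's functional equation [Ma, Theorem 2.3] is their combination for a Fricke involution, written in terms of the generating series. Brown [Br] stated it coefficientwise and extended it to noncuspidal forms.

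When all arguments but the first are positive integers, (0.1) is expressed through the multiple Hecke $L$-functions
$$L(f_0,\dots,f_n;s,\alpha_1,\dots,\alpha_n)=\sum_{m_i>0}\frac{c_{f_0}(m_0)\cdots c_{f_n}(m_n)}{(m_0+\dots+m_n)^s(m_1+\dots+m_n)^{\alpha_1}\cdots m_n^{\alpha_n}},\tag{0.4}$$
where the $c_f(m)$ are the Fourier coefficients. See [Ma, Theorem 3.2], Choie–Ihara [CI], and Yokomizo [Yk] for forms with constant terms.

**0.2. Independence.** These works construct relations, and one may ask whether any are missing. For $n=1$ this is a question about Dirichlet series. The classical method, due to Ostrowski [Os], looks at the coefficients at large primes. Shapiro and Sparer [SS] expressed it through derivations; see [Ys] for recent applications. For $n>1$ the function (0.1) is in general not a Dirichlet series [Br, §4.3]. It is a sum of hypergeometric integrals, which have many relations of their own.

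**0.3. Summary.** The results are stated in §1. Theorem 1.2 says that multilinearity, the shuffle relations, (0.2) and (0.3) generate all relations between the functions (0.1) and their derivatives at nonconstant affine arguments with rational linear part. Theorem 1.4 treats one variable argument accompanied by arbitrary complex constants. It implies the algebraic independence of the series (0.4).

In §§2–3 we expand the transforms in generalized Dirichlet series with hypergeometric coefficients. In §4 we use difference equations to tell these coefficients apart. In §5 we combine this with Ostrowski's method. In §6 we compare the expansions in the right and left half-planes and deduce Theorem 1.2. In §7 we prove Theorem 1.4 by twisting, which brings in integrals from $i\infty$ to other cusps.

Cuspidality cannot be dropped. For the Eisenstein series of level one, $\Lambda(G_k;s)=(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(s-k+1)$, so there is the extra relation
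$$\Lambda(G_6;s)\Lambda(G_6;s-2)=\Lambda(G_8;s)\Lambda(G_4;s-2).$$
We do not treat irrational linear parts, nor relations that involve both constant arguments and transforms with several variable arguments.

## §1. The algebra of words and the main theorems

**1.1. Setup.** Put $D=\mathbf Q_{>0}$. Let $\mathcal S$ be the direct sum, over the integral weights $k\ge1$, of the spaces of cusp forms for all congruence subgroups. By the theory of newforms [Mi, §4.6], it has the basis $f(dz)$, where $d\in D$ and $f$ is *primitive*, that is, a normalized newform of any level and character.

Let $\mathcal E$ be the span of the functions $x^je^{bx}$ with $j\ge0$, $b\in\mathbf C$. Put $\mathcal V=\mathcal S\otimes\mathcal E$. An element $\phi=f\otimes E$ defines the function $\phi(x)=f(ie^x)E(x)$. The operators
$$T_d(f\otimes E)=f(dz)\otimes E(x+\log d),\qquad (f\otimes E)^*=f^*\otimes e^{kx}E(-x)$$
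correspond to $x\mapsto x+\log d$ and $x\mapsto-x$. We use the basis $T_d(f\otimes x^je^{bx})$ of $\mathcal V$, with $f$ primitive.

Fix variables $s=(s_1,\dots,s_r)$. A *letter* of *degree* $a\in\mathbf Q^r\setminus\{0\}$ is a symbol $(\phi,a)$, linear in $\phi\in\mathcal V$. The degree of a word is the sum of the degrees of its letters. Let $\mathrm{Sh}$ be the span of all words, with the shuffle product. For $w=(\phi_1,a_1)\cdots(\phi_n,a_n)$ put
$$\Lambda(w)=\int_{x_1<\dots<x_n}\prod_i\phi_i(x_i)\,e^{(a_i\cdot s)x_i}\,dx_i .$$
Then $\Lambda$ is an algebra homomorphism. For $\phi_i=f_i\otimes x^{j_i}e^{b_ix}$, its value is the partial derivative of (0.1) of order $(j_i)$, evaluated at the arguments $a_i\cdot s+b_i$.

Let $T_d$ act on all letters of a word at once, and put $w^*=(\phi_n^*,-a_n)\cdots(\phi_1^*,-a_1)$.

Let $K$ be the field of meromorphic functions on $\mathbf C^r$ whose translates by $\mathbf Z^r$ generate a field of finite transcendence degree over $\mathbf C$. It contains the rational functions, the exponentials of affine forms, the $\mathbf Z^r$-periodic functions, and all $\Gamma^{(j)}(a\cdot s+b)$ with $a\in\mathbf Q^r\setminus\{0\}$.

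**1.2. Theorem.** *The kernel of $\Lambda$ on $K\otimes\mathrm{Sh}$ is the ideal generated by the elements*
$$w^*-w,\qquad T_dw-d^{-(\deg w)\cdot s}\,w\quad(d\in D).\tag{1.1}$$

**1.3. Exponential coordinates.** We use [Re] for standard facts about shuffle algebras. The characters of $\mathrm{Sh}$ with values in a commutative $\mathbf C$-algebra form a group $G$, with $(gh)(w)=\sum_{w=uv}g(u)h(v)$. Its Lie algebra $\mathfrak g$ is dual to the quotient $\mathcal L$ of $\mathrm{Sh}$ by the constants and the products of nonempty words.

For $\xi\in\mathcal L$ define $y_\xi\in\mathrm{Sh}$ by $g(y_\xi)=(\log g)(\xi)$. This identifies $\mathrm{Sh}$ with $\operatorname{Sym}\mathcal L$, compatibly with the degree, $T_d$ and $*$. Order the basis letters in a $D$-invariant way. The Lyndon words then form a basis of $\mathcal L$ which $D$ permutes freely.

The quotient by the ideal (1.1) is therefore $\operatorname{Sym}\overline{\mathcal L}$, where $\overline{\mathcal L}$ is the quotient of $K\otimes\mathcal L$ by the linear relations (1.1). Call a family of homogeneous elements of $\mathcal L$ *free* if it is linearly independent in $\overline{\mathcal L}$. The elements (1.1) lie in the kernel by a change of variables. So Theorem 1.2 asserts that for every free family the functions $(\log\Lambda)(\xi)$ are algebraically independent over $K$.

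For example, Manin's total Mellin transform of a family of primitive forms is a generic group-like series over $K$. His functional equation gives all its relations with the reflected series.

To introduce constant arguments, let $r=1$. Let $\mathcal W_n$ be the span of the words $(\phi_0,1)(\phi_1,0)\cdots(\phi_n,0)$, with $\Lambda$ defined by the same integral. Call such a word *reduced* if all $\phi_i$ are basis elements and $\phi_0$ has $d=1$.

**1.4. Theorem.** *The functions $\Lambda(w)$, where $w$ runs over the reduced words of all lengths, are algebraically independent over $K$.*

**1.5. Corollary.** *The functions $\partial_s^jL(f_0,\dots,f_n;s+b,\alpha_1,\dots,\alpha_n)$, for all $n,j\ge0$, $b\in\mathbf C$, primitive $f_i$ and positive integers $\alpha_i$, are algebraically independent over $K$.*

**Proof.** Termwise integration shows, as in [CI], that the product of (0.4) and $(2\pi)^{-s}\Gamma(s)$ is a nonzero constant times
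$$\int_{0<t_0<\dots<t_n}t_0^{s-1}\prod_{i\ge1}(t_i-t_{i-1})^{\alpha_i-1}\prod_{i\ge0}f_i(it_i)\,dt_i .$$
The functions $t_0^b(\log t_0)^j\prod(t_i-t_{i-1})^{\alpha_i-1}$ are linearly independent. Hence the shifts and derivatives of these integrals are the values of $\Lambda$ on independent complex combinations of reduced words. The gamma factors and their derivatives belong to $K$. ∎

The following lemma takes care of the field $K$ in both theorems.

**1.6. Lemma.** *Let $y_1,\dots,y_q$ be meromorphic and $\nu\in\mathbf Z^r$. If all $y_i(s+j\nu)$, $j\ge0$, are algebraically independent over $\mathbf C$, then the $y_i$ are algebraically independent over $K$.*

**Proof.** The coefficients of a relation lie in a translation-invariant field of some finite transcendence degree $e$. Translate the relation by $0,\nu,\dots,e\nu$. We find that $q(e+1)$ independent functions lie in a field of transcendence degree at most $e+(e+1)(q-1)$, a contradiction. ∎

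## §2. Factorization by slopes

**2.1. Slopes.** Suppose that every nonempty word in some alphabet has a *slope* $\mu(w)$ in a totally ordered set. Assume that it does not depend on the order of the letters, and that $\mu(uv)$ lies between $\mu(u)$ and $\mu(v)$.

Let $G_\mu$ be the group of characters vanishing on nonempty words of slope other than $\mu$. Call $w$ *semistable* if its nonempty prefixes have slope $\ge\mu(w)$ and its nonempty suffixes have slope $\le\mu(w)$. Let $\mathrm{Sh}_\mu$ be the span of $1$ and the semistable words of slope $\mu$. The next lemma is a form of the factorizations of Spitzer, Schützenberger and Viennot; see [Vi].

**2.2. Lemma.** *(i) Every $g\in G$ is uniquely a product $\prod g_\mu$, with $g_\mu\in G_\mu$, in increasing order of $\mu$.*

*(ii) $\mathrm{Sh}_\mu$ is a subalgebra which restricts isomorphically onto the coordinate ring of $G_\mu$, and $g=g_\mu$ on it. Hence $\mathrm{Sh}=\bigotimes\mathrm{Sh}_\mu$.*

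*(iii) If $w$ has slope $\mu$, then $g_\mu(w)=g(w^{ss})$, where $w^{ss}$ is a combination of semistable permutations of $w$ with the same image in $\mathcal L$ as $w$. For a given length, its coefficients belong to a finite set.*

**Proof.** We may take the alphabet finite. The graded dual of $\mathrm{Sh}$ is the free associative algebra $U$, the enveloping algebra of the free Lie algebra $\bigoplus\mathfrak g_\mu$. The sum of the $\mathfrak g_\mu$ over any interval of slopes is a subalgebra. Part (i) follows by induction on the length.

By Poincaré–Birkhoff–Witt, $U=U(\mathfrak g_{\ge\mu})\oplus\mathfrak g_{<\mu}U$, so every word of slope $<\mu$ lies in $\mathfrak g_{<\mu}U$. Similarly, every word of slope $>\mu$ lies in $U\mathfrak g_{>\mu}$. Thus $\mathfrak g_{<\mu}U+U\mathfrak g_{>\mu}$ is spanned by the words not in $\mathrm{Sh}_\mu$. It is also a complement of $U(\mathfrak g_\mu)$. Therefore $\mathrm{Sh}_\mu$ consists of the functions invariant under $G_{<\mu}$ on the left and $G_{>\mu}$ on the right, and (ii) follows.

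For (iii), let $w^{ss}\in\mathrm{Sh}_\mu$ have the same restriction to $G_\mu$ as $w$. The two elements agree on $\mathfrak g_\mu$ and vanish on the other $\mathfrak g_{\mu'}$. The coefficients can be computed with formally distinct letters. They depend only on the order relations between the slopes of subwords. ∎

**2.3. Positive words.** Until 6.2 we assume that $r=1$ and that all degrees are integers. Write $a_{\le j}=a_1+\dots+a_j$. Taking the sign of the degree as slope gives
$$\mathrm{Sh}=\mathrm{Sh}_-\otimes\mathrm{Sh}_0\otimes\mathrm{Sh}_+ .\tag{2.1}$$
Here $\mathrm{Sh}_+$ is spanned by the *positive* words, those with all $a_{\le j}>0$, and $\mathrm{Sh}_-=\mathrm{Sh}_+^*$. The algebra $\mathrm{Sh}_0$ is spanned by the words of degree $0$ with all $a_{\le j}\ge0$.

## §3. Expansions in a right half-plane

**3.1. The coefficient ring.** We regard functions of $s$ as germs on half-planes $\operatorname{Re}s>c$. Let $\mathcal Q$ consist of the functions $s^h\int_0^\infty F(y)e^{-sy}dy$, where $h\ge0$ is an integer, $F$ is real analytic on $(0,\infty)$, and $e^{-cy}F$ is integrable for some $c$.

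This is a ring. Indeed, a convolution of two such functions $F$ is analytic, as one sees by cutting the convolution integral at $\varepsilon$ and $y-\varepsilon$.

**3.2. Lemma.** *(i) If $q\in\mathcal Q$ is $O(e^{-\varepsilon s})$ as $s\to+\infty$ for some $\varepsilon>0$, then $q=0$.*

*(ii) A function which is holomorphic and polynomially bounded for $|s|\gg1$, $|\arg s|<\pi/2+\varepsilon$, belongs to $\mathcal Q$.*

*(iii) $\Lambda(\mathrm{Sh}_0)\subset\mathcal Q$.*

**Proof.** (i) By Phragmén–Lindelöf in two quadrants, $e^{\varepsilon s}s^{-h}q$ is bounded in a half-plane. So $F$ vanishes on $(0,\varepsilon)$, hence everywhere.

(ii) Divide by a high power of $s$ and invert the Laplace transform. Bending the contour to the left shows that the result is holomorphic in a sector around the positive axis.

(iii) Put $v_j=x_{j+1}-x_j$. Then $\sum a_ix_i=-y$, where $y=\sum a_{\le j}v_j$ and $a_{\le1}>0$. For those $j$ with $a_{\le j}>0$, write $v_j=yv_j'$, so that $v'$ runs over a compact simplex. The $\phi_i$ are holomorphic in $|\operatorname{Im}x|\le1$ and decrease there faster than any exponential. Hence integration over all variables but $y$ gives an integrable analytic function of $y$. ∎

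**3.3. Elementary integrals.** In the rest of this section, letters of degree $0$ are allowed. An *elementary letter* $(E,a,m)$, with $E\in\mathcal E$, $a\in\mathbf Z$ and *frequency* $m\in D$, stands for $E(x)\exp(asx-2\pi me^x)$.

For a positive elementary word $w$ of degree $A$, let $H(w)$ be its iterated integral over $x_1<\dots<x_n$. It converges for $\operatorname{Re}s\gg0$, because
$$\sum a_ix_i=Ax_n-\sum_{j<n}a_{\le j}(x_{j+1}-x_j)\le x_1+(A-1)x_n .$$
Put $|m|=\sum m_i$ and $\gamma=(2\pi)^{-s}\Gamma(s)$. For fixed $E_i,a_i$, and $m_i\ge m_0>0$, we have
$$|H(w)|\le C^s\gamma^A|m|^{C-s}\qquad(s\ge C).\tag{3.1}$$
To see this, use $2\sum m_ie^{x_i}\ge|m|e^{x_1}+m_0e^{x_n}$. For a fixed large $s_0$, the integrand is then at most a fixed integrable function times
$$\exp\big((s-s_0)x_1-\pi|m|e^{x_1}\big)\,\exp\big((A-1)(s-s_0)x_n-\tfrac\pi2m_0e^{x_n}\big).$$
Bounding each factor by its supremum gives (3.1).

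Give an elementary word the slope $A/|m|$.

**3.4. Lemma.** *If $w$ is semistable of degree $A$ and slope $\mu>0$, then $H(w)\in\gamma^A\mu^{As}\mathcal Q$.*

**Proof.** We may take $E_i=e^{b_ix}$: the estimates will be locally uniform in $b$, and so can be differentiated. Put $B=\sum b_i$ and $u_i=x_n-x_i$. Integration over $x_n$ gives
$$H(w)=\frac{\Gamma(As+B)}{(2\pi|m|)^{As+B}}\int_{u_1\ge\dots\ge u_n=0}e^{-s\Psi(u)-b\cdot u}Z(u)^{-B}\,du,$$
where $Z=\sum m_ie^{-u_i}/|m|$ and $\Psi=a\cdot u+A\log Z$. By Stirling's formula and 3.2(ii), it suffices to continue the integral boundedly to a sector of opening greater than $\pi$.

The function $\Psi$ is convex and vanishes at $0$, where its Hessian is positive definite. Its linear part is $\sum_{j<n}(a_{\le j}-\mu m_{\le j})(u_j-u_{j+1})$, which is nonnegative by semistability. The remainder is at least $c\min(|u|,|u|^2)$.

For complex $z$ near $1$ we have $|Z(zu)-Z(u)|\le C|z-1|$, while $Z(u)\ge m_n/|m|$. So $\log Z(zu)$ is holomorphic and bounded, and the remainder at $zu$ is $O(\min(|u|,|u|^2))$. Consequently the functions $F_u(z)=\Psi(zu)/\Psi(u)$ are uniformly bounded in a fixed disc about $1$. Also $F_u(1)=1$, and $F_u'(1)\ge1$ by convexity.

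For a small fixed $\theta>0$, the number $F_u(e^{-i\theta})$ therefore has modulus at least $1/2$ and argument in $[-\pi/4,-\theta/2]$. Rotating every ray of integration by $e^{-i\theta}$ gives a bounded continuation to $|s|\gg1$, $0\le\arg s\le\pi/2+\theta/4$. The opposite rotation gives the other half of the sector. ∎

**3.5. Formal expansions.** By 2.2, $H$ extends uniquely to a character of the elementary shuffle algebra which vanishes on nonempty words of degree $\le0$. We have $H=\prod_{\mu>0}H_\mu$.

Cut an elementary word $w$ into consecutive blocks $B$, of degrees $a_B>0$, total frequencies $m_B$ and slopes $\mu_B$. We call $\prod_BH_{\mu_B}^{\pm1}(B)$ a *monomial* of $w$, the inverses being taken in $G$. Its *exponent* is
$$\rho=\prod_B(m_B/a_B)^{a_B}.$$
Then $H(w)$ is a sum of monomials. By 3.4, each monomial has the form $\gamma^Aq\,\rho^{-s}$ with $q\in\mathcal Q$. By 2.2(iii), it is the value of $H$ on a combination, with bounded coefficients, of positive permutations of $w$. So it satisfies (3.1). If $m_i\ge m_0$, then $\rho\ge c|m|$.

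Let $\mathbb T$ be the ring of formal sums $\sum_{\rho\in D}q_\rho[\rho]$, $q_\rho\in\mathcal Q$, with finitely many terms below any bound. It is an integral domain containing the group ring $\mathcal Q[D]$. We evaluate $[\rho]$ as $\rho^{-s}$. Replacing $\gamma^Aq\rho^{-s}$ by $q[\rho]$ turns $H_\mu$ into a $\mathbb T$-valued character $\widehat H_\mu$. Put $\widehat H=\prod\widehat H_\mu$.

Fourier expansion writes a word $w$ with letters from $\mathcal V$ as a sum of elementary words $w_m$. Here $m=(m_i)$ has bounded denominators, and the coefficients grow polynomially. The formula
$$\widehat\Lambda(w)=\sum_m\widehat H(w_m)$$
defines a $\mathbb T$-valued point of $G_+$. Translation of $x$ gives $\widehat\Lambda(T_dw)=[d]^{\deg w}\widehat\Lambda(w)$.

**3.6. Lemma.** *Let $P_j\in\mathrm{Sh}_+$ be homogeneous and $c_j\in\mathcal Q[D]$. The function $\sum c_j\Lambda(P_j)$ vanishes if and only if $\sum_{\deg P_j=A}c_j\widehat\Lambda(P_j)=0$ in $\mathbb T$ for every $A$.*

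**Proof.** By (3.1), for large real $s$ the part of degree $A$ equals $\gamma^A$ times the sum of its formal series, which converges absolutely. This proves sufficiency.

Conversely, take the largest $A$ whose series is nonzero, and let $q[\rho]$ be its first term. By (3.1), the monomials with $|m|>T$ contribute $O((2\rho)^{-s})$ to the series, once $T$ is large. Only finitely many monomials remain. Thus the series sums to $\rho^{-s}(q+O(e^{-\varepsilon s}))$. The parts of smaller degree are $O(C^s\gamma^{A-1})$. If the function vanishes, then $q=O(e^{-\varepsilon s})$, contrary to 3.2(i). ∎

## §4. Difference equations for elementary integrals

**4.1. Rates.** Put $\sigma g(s)=g(s+1)$. By a *module* we mean a finite-dimensional $\mathbf C(s)$-space of meromorphic germs with a full $\sigma$-stable flag, such that on each successive quotient
$$\sigma e=r(s)e,\qquad r(s)\sim\rho^{-1}(s/2\pi)^j\quad(s\to\infty),\qquad\rho\in\mathbf Q^\times.$$
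We call these numbers $\rho$ the *rates* of the module. By the Jordan–Hölder theorem, they do not depend on any choices.

Let $\mathcal H$ be the union of all modules. The rates of $g\in\mathcal H$ are those of the module it generates. Then $\mathcal H$ is a ring. A rate of a sum is a rate of some summand, and a rate of a product is a product of rates of the factors. The function $\gamma$ has rate $1$, and $\rho^{-s}$ has rate $\rho$.

**4.2. Integration by parts.** Suppose that one letter of a positive word is replaced by its derivative in $x$. Then the integral becomes a combination of integrals of shorter positive words, in which this letter is multiplied by a neighbour. Modulo such words we thus have
$$2\pi m\,(x^je^{(b+1)x},a,m)\equiv(as+b)\,(x^je^{bx},a,m)+j\,(x^{j-1}e^{bx},a,m).$$
The shift $\sigma$ replaces $b$ by $b+a$. Apply this rule $|a|$ times to each letter, forwards or backwards. For a positive word with letters $(x^{j_i}e^{b_ix},a_i,m_i)$ we obtain
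$$\sigma H(w)=\prod_i\frac{\Gamma(a_is+a_i+b_i)}{\Gamma(a_is+b_i)(2\pi m_i)^{a_i}}\,H(w)+\sum_{w'}r_{w'}H(w').\tag{4.1}$$
A factor with $a_i=0$ means $1$. Each $w'$ is shorter than $w$, or is obtained from $w$ by lowering some $j_i$. The $r_{w'}$ are Laurent polynomials in the frequencies, with coefficients in $\mathbf C(s)$.

By induction $H(w)\in\mathcal H$. The rates of $H(w)$, and of every monomial of $w$, are among the numbers
$$\prod_{B:\ a_B\ne0}(m_B/a_B)^{a_B},\tag{4.2}$$
where $B$ runs over the parts of a partition of the set of letters.

Now fix nonzero integers $a_1,\dots,a_n$, and let $m$ vary in $\Omega=\{\operatorname{Re}m_i>0\}$. Call a positive word *admissible* if its letters are $(x^je^{bx},a_B,m_B)$, where $B$ runs over an ordered partition of $\{1,\dots,n\}$. If it has length $n$, call it *long*; it then determines an ordering $\pi$ of $\{1,\dots,n\}$. For a long word, let $\Theta(w)$ be the product over its letters of
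$$\Theta(x^je^{bx},a,m)=\partial_b^j\big(\Gamma(as+b)(2\pi m)^{-as-b}\big).$$
We extend $\Theta$ multilinearly, and use the same formula for orderings that are not positive.

Call a finite set of admissible words *closed* if it is stable under (4.1) and under lowering the $j$'s. Every finite set of admissible words lies in a closed one.

**4.3. Proposition.** *Let $W$ be closed and let $\mathcal C$ be a module. There is a nonempty open cone $U\subset\mathbf R_{>0}^n$ with the following property. If $m\in U$, $c_w\in\mathcal C$ and $\sum_{w\in W}c_wH(w)=0$, then for every $\pi$,*
$$\sum_{w\text{ long, with ordering }\pi}c_w\Theta(w)=0.\tag{4.3}$$

We first need a uniform version of Abramov's bound for rational solutions of difference equations [Ab].

**4.4. Lemma.** *Consider lower triangular matrices $M$ of fixed size, with entries in a fixed finite-dimensional complex subspace of $\mathbf C(s)$. Assume that their diagonal entries are nonzero constant multiples of fixed nonzero functions. Then every $\mathbf C(s)$-subspace stable under $y\mapsto\sigma(y)M$ is spanned by polynomial vectors whose degrees are bounded independently of $M$.*

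**Proof.** Exterior powers satisfy the same hypotheses. Using Plücker coordinates, we may therefore assume that the subspace is a line. Normalize the last nonzero coordinate of its generator to be $1$. The preceding coordinates then satisfy, one after another, equations
$$c\,r(s)y(s+1)-y(s)=h(s),\qquad c\in\mathbf C^\times .$$
Here $r$ belongs to a fixed finite set and, by induction, $h$ belongs to a fixed finite-dimensional space.

Let $\Sigma$ be a fixed finite set containing the zeros and poles of $r$ and the poles of $h$. In each class modulo $\mathbf Z$, the rightmost pole of $y$ lies in $\Sigma$, and the leftmost in $\Sigma+1$. The equation bounds the orders of the poles successively from right to left.

If $y$ has degree $e$ at infinity, then either $e\le\deg h+1$, or $cr=1-e/s+O(s^{-2})$. In the second case $r$ determines $e$. Hence $y$ also lies in a fixed finite-dimensional space. ∎

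**4.5. Proof of Proposition 4.3.** Take a triangular basis $(c_\beta)$ of $\mathcal C$. By (4.1), the relations over $\mathbf C(s)$ between the $c_\beta H(w)$ form a subspace as in 4.4. It therefore suffices to consider complex linear relations between a fixed finite family of functions $g_\nu(s,m)=s^jc_\beta H(w)$.

Among the minors of the matrices $(g_\nu(s_j,m))$, for all choices of points $s_j$, take one of maximal size which is not identically zero in $m$. Where it does not vanish, Cramer's rule spans the relations by vectors which are holomorphic on $\Omega$ and are relations for all $m$.

The minor is nonzero on an open subset of $\mathbf R_{>0}^n$. Moreover, the property to be proved is invariant under scaling of $m$, since translation of $x$ transforms $H$ and $\Theta$ in the same way. So it remains to prove (4.3) for identities
$$\sum_\nu y_\nu(m)\,c_\nu(s)\,H(w_\nu)=0\quad\text{on }\Omega,\tag{4.4}$$
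with $y_\nu$ holomorphic and $c_\nu$ arbitrary meromorphic germs.

Fix $i$, fix positive values of the other frequencies, and let $z=m_i$ be small. Unless the last part of $w$ is $\{i\}$, the integral $H(w)$ is holomorphic at $z=0$. If $w=w'e$ has last part $\{i\}$, use
$$\int_t^\infty u^{\lambda-1}e^{-2\pi zu}du=\Gamma(\lambda)(2\pi z)^{-\lambda}-\sum_{h\ge0}\frac{(-2\pi z)^ht^{\lambda+h}}{h!\,(\lambda+h)}$$
and its derivatives in $\lambda$. They show that $H(w)-H(w')\Theta(e)$ is holomorphic at $z=0$, for $s$ outside a countable set.

Thus (4.4) takes the form $F_1(s,z)+z^{-a_is}F_2(s,z)=0$, where the second summand collects the terms $H(w')\Theta(e)$. For fixed $s$, both $F_1$ and $F_2$ belong to the field generated over the meromorphic germs at $z=0$ by $\log z$, the $y_\nu$, and finitely many $z^b$. This field does not depend on $s$.

If $F_2\ne0$, this field contains $z^{-a_is}$ for uncountably many $s$. But powers $z^{\beta_1},z^{\beta_2},\dots$ with $1,\beta_1,\beta_2,\dots$ independent over $\mathbf Q$ are algebraically independent over the meromorphic germs, by monodromy. This contradicts finite generation. Hence $F_2=0$.

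By analytic continuation, $F_2=0$ is an identity of type (4.4) for words on the index set with $i$ removed. Removing the indices in the order opposite to $\pi$ gives (4.3). ∎

## §5. Independence of positive words

**5.1. Proposition.** *Let $\xi$ run over representatives of the $D$-orbits of Lyndon words of positive degree. The elements $(\log\widehat\Lambda)(\xi)\in\mathbb T$ are algebraically independent over $\mathcal Q[D]$.*

For primitive $f$ put $\lambda_f(p)=c_f(p)p^{(1-k)/2}$. We use the bound $|\lambda_f(p)|\le2$ of Deligne and Deligne–Serre, and the formula
$$\sum_{p\le X}\lambda_f(p)\overline{\lambda_g(p)}\log p=\delta_{fg}X+o(X).\tag{5.1}$$
This is the prime number theorem for Rankin–Selberg $L$-functions, which rests on their nonvanishing on $\operatorname{Re}s=1$; see [Sh] and [IK, Ch. 5]. The large sieve argument in the next lemma is that of Balog and Sárközy [BS].

**5.2. Lemma.** *Let*
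$$S(p)=\sum_{\mathbf f}S_{\mathbf f}(\log p_1,\dots,\log p_n)\prod_ic_{f_i}(p_i),$$
*where $\mathbf f$ runs over finitely many $n$-tuples of primitive forms, and the $S_{\mathbf f}\in\mathcal E^{\otimes n}$ are not all zero. Let $\delta_i$ be positive integers, and let $U\subset\mathbf R^n_{>0}$ be a nonempty open cone. For arbitrarily large $X$ there are primes $p_i\asymp X$ such that:*

*(a) $S(p)\ne0$ and $(\delta_ip_i)\in U$;*

*(b) $\sum\delta_ip_i$ has a prime factor $\ell\ge X/\log^3X$;*

*(c) there is no nontrivial integer relation $\sum e_ip_i=0$ with $|e_i|\le X^{1/(2n)}$.*

**Proof.** Put $p_i=Xe^{y_i}$ and express $S$ through the $\lambda_f$. Its coefficients, as functions of $y$, stay in a fixed finite-dimensional space. After normalization, they converge to a nonzero limit along a sequence $X\to\infty$. Choose $y^0$ where the limit is nonzero and $(\delta_ie^{y_i^0})\in U$.

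On a small box about $y^0$, the normalized $S(p)$ then differs by less than $1/4$ from a fixed expression $T=\sum t_{\mathbf f}\prod\lambda_{f_i}(p_i)$ with $\sum|t_{\mathbf f}|^2=1$. By (5.1), the mean of $|T|^2$ over the prime tuples in the box tends to $1$. As $T$ is bounded, $|T|>1/2$ for a positive proportion of the tuples.

Cut the bounded range of $(\lambda_f(p))_f$ into finitely many cells, so that $T$ varies by less than $1/4$ on each product of cells. One such product contains a positive proportion of those tuples. This gives sets $P_i$ of $\gg X/\log X$ primes such that (a) holds on $P=\prod P_i$.

For $n=1$ take $\ell=p_1$. Let $n\ge2$. Put $Y=X/\log^3X$ and $F_i(\alpha)=\sum_{p\in P_i}e^{2\pi\sqrt{-1}\,\alpha\delta_ip}$. Then
$$\ell\cdot\#\Big\{p\in P:\ \ell\ \Big|\ \sum\delta_ip_i\Big\}=|P|+\sum_{0<j<\ell}\prod_iF_i(j/\ell).$$
Sum this over the primes $Y<\ell\le2Y$. The large sieve [IK, Ch. 7] gives $\sum_{\ell,j}|F_i(j/\ell)|^2\ll(X+Y^2)|P_i|$. By Cauchy's inequality for $i=1,2$, the last terms contribute $O(|P|Y/\log^2X)$. The first terms contribute $\asymp|P|Y/\log X$.

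Each tuple is counted for at most one $\ell$. So $\gg X^n/\log^{n+1}X$ tuples satisfy (a) and (b). Only $O(X^{n-1/2})$ tuples violate (c). ∎

**5.3. Proof of Proposition 5.1.** Suppose that a nonzero polynomial $P$ vanishes on these elements, and take $P$ of minimal degree. Its vanishing is a system of linear equations over the domain $\mathcal Q\cap\mathcal H$, for finitely many unknowns in $\mathcal Q$. So we may take the coefficients of $P$ in $(\mathcal Q\cap\mathcal H)[D]$.

*Step 1: linearization.* For a prime $\ell$, define a derivation of $\mathbb T$ by $\partial_\ell(q[\rho])=v_\ell(\rho)\,q[\rho]$. For large $\ell$ it kills the coefficients of $P$. Put
$$\theta_\ell=\partial_\ell\widehat\Lambda\cdot\widehat\Lambda^{-1},\qquad Y=\log\widehat\Lambda .$$
Then $\partial_\ell Y=\frac{\operatorname{ad}Y}{e^{\operatorname{ad}Y}-1}\theta_\ell$. Thus $\partial_\ell Y(\xi)$ is $\theta_\ell(\xi)$ plus a combination of values of $\theta_\ell$ on shorter words. Also $\theta_\ell(T_dw)=[d]^{\deg w}\theta_\ell(w)$ if $v_\ell(d)=0$. Differentiating the relation, we get
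$$\sum_\xi\eta_\xi\,\theta_\ell(\xi)=0\quad\text{for all large }\ell.\tag{5.2}$$
The sum is over finitely many representatives, and the $\eta_\xi=\sum\eta_{\xi,\rho}[\rho]$ do not depend on $\ell$. For a longest $\xi$ occurring in $P$, the element $\eta_\xi$ is the value of a partial derivative of $P$, so it is nonzero by minimality.

All frequencies involved lie in $N^{-1}\mathbf Z$ for some $N$. Each $\eta_\xi$ is a polynomial in finitely many $\widehat\Lambda(w)$. From (4.2) and the inequality $\rho\ge c|m|$ we obtain:
$$\eta_{\xi,\rho}=0\ \text{ for }\rho<c,\qquad\text{and the rates of }\eta_{\xi,\rho}\text{ involve only primes}\le C\rho.\tag{5.3}$$

The element $\theta_\ell(\xi)$ is the sum over $m$ of the values on $\xi_m$ of
$$\sum_\mu\widehat H_{<\mu}\,\big(\partial_\ell\widehat H_\mu\cdot\widehat H_\mu^{-1}\big)\,\widehat H_{<\mu}^{-1},\qquad \widehat H_{<\mu}=\prod_{\mu'<\mu}\widehat H_{\mu'}.$$
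So it is a sum of integer multiples of monomials. In each of them, the differentiated block $B$ satisfies $\ell\mid Nm_B$, and no block has a larger slope. Hence every block has frequency $\ge c\ell$, and the exponent $\rho'$ satisfies
$$\rho'\ge c\,\ell^{\deg\xi-1}|m|\ge c'\ell^{\deg\xi}.\tag{5.4}$$

*Step 2: choice of frequencies.* Let $A$ be the least degree of a word with $\eta_\xi\ne0$, and let $n$ be the greatest length of such a word of degree $A$.

For a permutation $\tau$, give the $j$-th letter of a word $\xi$ of length $n$ the label $\tau(j)$. Let $\xi^\tau$ list the letters in the order of their labels. Let $\epsilon_\tau$ be the coefficient of $X_{\tau(1)}\cdots X_{\tau(n)}$ in $[\dots[X_1,X_2],\dots,X_n]$. The transpose of the Dynkin–Specht–Wever theorem says that $\sum\epsilon_\tau\xi^\tau=n\xi$ in $\mathcal L$.

Consider $\sum\eta_\xi\epsilon_\tau\xi^\tau$, summed over $\tau$ and over the $\xi$ of degree $A$ and length $n$. By the last identity, it is nonzero modulo the relations $T_dw=[d]^Aw$. Choose a sequence of degrees $(a_1,\dots,a_n)$ whose component $\zeta$ in this sum has the same property. Write
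$$\zeta=\sum_{\mathbf f,\mathbf d,\rho}[\rho]\;T_{\mathbf d}(\mathbf f\otimes E_{\mathbf f,\mathbf d,\rho}),\qquad E_{\mathbf f,\mathbf d,\rho}\in\mathcal Q\otimes\mathcal E^{\otimes n}.$$
Here the $f_i$ are primitive, and $T_{\mathbf d}=\bigotimes T_{d_i}$ for finitely many $\mathbf d\in D^n$. Then the finite sums
$$E^\natural_{\mathbf f,\mathbf d,\rho}=\sum_{\kappa\in D}E_{\mathbf f,\kappa\mathbf d,\rho\kappa^{-A}}$$
are not all zero.

Among the pairs $(\mathbf d,\rho)$ with some $E^\natural_{\mathbf f,\mathbf d,\rho}\neq0$, choose $(\delta,\rho_0)$ minimizing $\rho\prod d_i^{A/n}$. Replacing it by $(\kappa\delta,\rho_0\kappa^{-A})$, we may assume that the $\delta_i$ are integers.

Let $E\mapsto\widetilde E$ be the tensor product of the maps
$$x^je^{bx}\mapsto\partial_b^j\big(\Gamma(a_is+b)(2\pi)^{-a_is-b}e^{-by}\big).$$
It is triangular, and hence injective even with meromorphic coefficients. Put
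$$S(p)=\sum_{\mathbf f}\widetilde E^\natural_{\mathbf f,\delta,\rho_0}(s;\log p_1,\dots,\log p_n)\prod_ic_{f_i}(p_i).$$

Let $\mathcal K$ be the finite set of $\kappa\in D$ such that $N\kappa\delta\in\mathbf Z^n$ and some $\eta_{\xi,\rho_0\kappa^{-A}}\ne0$. Let $\mathcal C$ be the module generated by these coefficients. Let $W$ be a closed set containing all long words formed with the functions $x^je^{bx}$ that occur in the letters of the $\xi$. Take the cone $U$ of 4.3.

Apply 5.2 to $S$, at a value of $s$ where its coefficients are finite and not all zero. We get $p$ and $\ell$, with $X$ as large as we wish. Put $m=(\delta_ip_i)$.

*Step 3: isolating these frequencies.* Take the coefficient of $[\rho_*]$ in (5.2), where $\rho_*=\rho_0(|m|/A)^A\asymp X^A$. Multiply it by $\gamma^A\rho_*^{-s}$. We obtain a finite vanishing sum. Its terms are integer multiples of $\eta_{\xi,\rho}\rho^{-s}$ times a monomial of some $\xi_{m'}$ with exponent $\rho_*/\rho$. By (5.3), (5.4) and (b), every term has
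$$\deg\xi=A,\qquad\rho\le\log^CX,\qquad|m'|\le X\log^CX .$$

Call a rate *marked* if its $p_i$-adic valuation is $a_i$ for every $i$. Suppose that a term has a marked rate. By (5.3), its monomial has one, and this rate is of the form (4.2).

Each integer $Nm'_B$ is divisible by at most one $p_i$, and only to the first power. Since all $a_i\ne0$, the partition in (4.2) has at least $n$ parts. So $\xi$ has length $n$, and its letters have a unique labelling in which letter $i$ has degree $a_i$ and frequency $e_ip_i/N$. The $e_i$ are positive integers of size at most a power of $\log X$.

The prime $\ell$ divides $\sum\delta_ip_i$. It also divides $\sum_{i\in B}e_ip_i$, where $B$ is the differentiated block. Both quotients are at most a power of $\log X$. Eliminating $\ell$ gives a relation between the $p_i$, which must be trivial by (c). Therefore $B$ is the whole word, and its labelled frequencies are $\kappa m$. It follows that $\rho=\rho_0\kappa^{-A}$ and $\kappa\in\mathcal K$, and that the integer multiplier is $Av_\ell(|m|)=A$.

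Conversely, all terms of this shape occur. Their sum is $A\rho_0^{-s}v$, where
$$v=\sum_{\kappa\in\mathcal K}\ \sum_{\xi,\tau}\eta_{\xi,\rho_0\kappa^{-A}}\;\kappa^{As}\,H\big((\xi_{\tau,\kappa m})^{ss}\big).$$
Here $\tau$ runs over the labellings which give letter $i$ the degree $a_i$, and $\xi_{\tau,\kappa m}$ is the Fourier component in which this letter has frequency $\kappa m_i$. The other terms have no marked rate, and the total is zero. Hence $v$ has no marked rate.

*Step 4: conclusion.* Translation of $x$ by $\log\kappa$ shows that $v$ belongs to $\mathcal N=\sum_{w\in W}\mathcal C\,H(w)$, taken at the point $m$. Let $\mathcal N'$ be the submodule given by the words which are not long. By (4.1), all rates of $\mathcal N/\mathcal N'$ are marked. Hence $v\in\mathcal N'$, and Proposition 4.3 applies.

Multiply (4.3) by $\epsilon_\pi$ and sum over $\pi$. The linear form $\pi\mapsto\epsilon_\pi$ kills shuffle products, so by 2.2(iii) it takes the same value on $\tau^{ss}$ and on $\tau$. Dividing by $\prod m_i^{-a_is}$, we get
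$$\sum_{\kappa\in\mathcal K}\sum_{\mathbf f,\mathbf d}\widetilde E_{\mathbf f,\mathbf d,\rho_0\kappa^{-A}}\big(s;(\log\nu_ip_i)_i\big)\prod_ic_{f_i}(\nu_ip_i)=0,\qquad\nu_i=\kappa\delta_i/d_i .$$
Only integral $\nu$ contribute, because the $p_i$ are large. For fixed $\nu$, the sum over $\kappa$ produces $E^\natural_{\mathbf f,\delta/\nu,\rho_0}$. By minimality this vanishes unless $\nu=(1,\dots,1)$. Thus $S(p)=0$, contrary to (a). ∎

## §6. Proof of Theorem 1.2

**6.1. One variable.** Put $R=\mathbf C[D]$ and $\tau_d=[d]^{-\deg}T_d$. In $R\otimes\mathrm{Sh}$, let $I$ be the ideal generated by the elements $w^*-w$ and $\tau_dw-w$. Let $J$ be the kernel of $\Lambda$, and put $J_0=J\cap\mathrm{Sh}_0$. We show that $J=I$.

By 2.2(ii), $\mathrm{Sh}_+$ is the polynomial ring in the functions $g\mapsto(\log g_+)(\xi)$, where $\xi$ is a Lyndon word of positive degree. By (2.1), every element is therefore congruent modulo $I$ to a polynomial over $R\otimes\mathrm{Sh}_0$ in those functions that correspond to the representatives of 5.1. If this polynomial belongs to $J$, then 3.2(iii), 3.6 and 5.1 show that its coefficients lie in $R\otimes J_0$. Hence
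$$J=I+(J_0),\qquad J\cap(R\otimes\mathrm{Sh}_0)=R\otimes J_0.\tag{6.1}$$

For an $R$-valued $X\in\mathfrak g$ invariant under all $\tau_d$, put
$$\partial_Xw=\sum_{w=uv}\big(X(v)\,u+X(u^*)\,v\big).$$
This is the derivation attached to the action $g\mapsto h^*gh$, where $h^*(w)=h(w^*)$. In particular $[\partial_X,\partial_Y]=\partial_{[X,Y]}$. It lowers length. It commutes with $*$ and the $\tau_d$, and so preserves $I$.

If $X$ is supported in a positive degree, then $\partial_X$ kills $\mathrm{Sh}_0$, and so preserves $J$ by (6.1). The substitution $s\mapsto-s$ negates degrees, inverts $[d]$, and preserves $I$ and $J$. Hence $\partial_X$ also preserves $J$ when $X$ has negative degree.

Let $X,Y$ be Lie polynomials in the linear forms dual to the basis letters, of degrees $a\ne0$ and $-a$. Put $\overline X=\sum_dX\circ\tau_d$; this sum is finite on each word. The derivation $\partial_{[\overline X,\overline Y]}$ preserves $J$. It also preserves $R\otimes\mathrm{Sh}_0$, since $[\overline X,\overline Y]$ has degree $0$.

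The coefficient of $[1]$ in $[\overline X,\overline Y]$ is $Z=\overline{[X,Y]}$. By (6.1), $\partial_Z$ preserves $J_0$. Since no letter has degree $0$, every Lie polynomial of degree $0$ is a sum of such brackets $[X,Y]$. Since $D$ permutes the Lyndon basis freely, any complex $D$-invariant element of $\mathfrak g_0$ agrees on a given finite set of words with the average of a Lie polynomial. Consequently
$$\partial_ZJ_0\subset J_0\quad\text{for every complex }D\text{-invariant }Z\in\mathfrak g_0 .$$

Suppose that $P\in J_0\setminus I$ has minimal length. Then $\partial_ZP\in I$ for all these $Z$. If moreover $Z^*=Z$, the character $\exp(tZ)$ kills $I$, so that
$$\frac d{dt}\exp(tZ)(P)=\tfrac12\exp(tZ)(\partial_ZP)=0 .$$
Thus $P$, viewed as a polynomial on $\mathfrak g_0$, is constant on the subspace fixed by $D$ and $*$. It is therefore a constant modulo the linear forms $T_d\xi-\xi$ and $\xi^*-\xi$, which belong to $I$. The constant is zero because $P\in J$. This contradiction proves $J_0\subset I$, and hence $J=I$.

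**6.2. The general case.** Let $r$ be arbitrary, and let $(\xi_i)$ be a finite free family, of lengths at most $n$. Let $\Sigma=-\Sigma$ be a finite set containing the degrees of its letters. Choose $\nu\in\mathbf Z^r$ such that $a\mapsto a\cdot\nu$ is integral and injective on the sums of at most $n$ elements of $\Sigma$, including $0$.

The relations (1.1) preserve length and the property of having all letter degrees in $\Sigma$. They connect only the degrees $A$ and $-A$, with coefficients in the field $\mathbf C(d^{A\cdot s}:d\in D)$. Restriction to the line $\mathbf C\nu$ is injective on each of these fields. So the restricted family is again free. By 6.1, the functions $(\log\Lambda)(\xi_i)$ are algebraically independent over $\mathbf C$.

Finally, give the letter $(f\otimes x^je^{bx},a)$ the height $(a\cdot\nu)\operatorname{Re}(b-k/2)$, where $k$ is the weight of $f$. This defines a grading for which the relations (1.1) are homogeneous. Translation of $s$ by $\nu$ preserves the span of these relations, and raises the height of each letter of the $\xi_i$ by $(a\cdot\nu)^2\ge1$.

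For large $M$, the translates of the $\xi_i$ by $0,M\nu,2M\nu,\dots$ therefore form a free family. We have just shown that the corresponding functions are algebraically independent over $\mathbf C$. Lemma 1.6 completes the proof. ∎

## §7. Constant arguments: proof of Theorem 1.4

**7.1. Twists.** Let $[d]$ act on $\mathcal W=\bigoplus\mathcal W_n$ as $T_d$. Then $\mathcal W$ is a free $R$-module on the reduced words, and $\Lambda$ is $R$-linear. Each Fourier component $w_m$ is semistable, and contributes to $\widehat\Lambda(w)$ one term, with exponent $|m|$.

Let $\chi$ be a Dirichlet character modulo $Q$, extended to the rationals with denominator prime to $Q$. If the frequencies of $w$ are such rationals, define $w^\chi$ by $(w^\chi)_m=\chi(|m|)w_m$. It belongs to $\mathcal W$, being a combination of words obtained by translating all forms by the same rational number.

Let $P$ be a polynomial over $R$ involving only $d$ prime to $Q$. Define $P^\chi$ by $[d]\mapsto\chi(d)[d]$. Since $[\rho]\mapsto\chi(\rho)[\rho]$ is multiplicative, Lemma 3.6 gives
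$$P(\Lambda(w_1),\dots,\Lambda(w_e))=0\ \Longrightarrow\ P^\chi(\Lambda(w_1^\chi),\dots,\Lambda(w_e^\chi))=0.\tag{7.1}$$

Say that an element has *level $N$* if its forms are modular for $\Gamma(N)$. Let $q\equiv1\pmod N$ be prime. For a unit $h$ modulo $q$, put $(f|h)(z)=f(z+Nh/q)$, and define $h'$ by $N^2hh'\equiv-1\pmod q$. The matrix
$$\begin{pmatrix}Nh&-(1+N^2hh')/q\\ q&-Nh'\end{pmatrix}\in SL_2(\mathbf Z)$$
is congruent to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ modulo $N$. It sends $z/q^2+Nh'/q$ to $Nh/q-1/z$. For $f$ of level $N$ this gives the classical formula $(f|h)^*(z)=q^{-k}(f^*|h')(z/q^2)$. In $\mathcal V$ it reads
$$(\phi|h)^*=T_{q^{-2}}(\widetilde\phi\,|h'),\qquad\widetilde{f\otimes E}:=\big(q^kf\otimes E(x-2\log q)\big)^*.\tag{7.2}$$
We apply $|h$ and the tilde to words letter by letter, without changing order or degrees. The map $w\mapsto\widetilde w$ preserves independence over $R$.

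**7.2. Lemma.** *Let $Q$ be odd, squarefree and prime to $N$. If elements $w_j\in\mathcal W$ of level $N$ are independent over $R$, then so are all $w_j^\psi$, with $\psi$ running over the characters modulo $Q$.*

**Proof.** In a linear relation, separate the Fourier components according to the part of $|m|$ composed of primes dividing $Q$. For $d$ prime to $Q$ we have $T_d(w^\psi)=\overline\psi(d)(T_dw)^\psi$. So it suffices to show that $\sum_\psi v_\psi^\psi=0$ implies $v_\psi=0$, for $v_\psi\in\mathcal W_n$ of level prime to $Q$.

For a unit $c$ modulo $Q$, the element $v=\sum\psi(c)v_\psi$ has $v_m=0$ whenever $|m|\equiv c$. Write $c$ as a sum of $n+1$ units. To conclude that $v=0$, it is enough to know that a nonzero $f\in\mathcal S$ of level prime to $Q$ has a nonzero coefficient in every unit class modulo $Q$.

The part of $f$ supported on such a class is a combination, with nonzero coefficients, of all twists of $f$. Twists of primitive forms of level prime to $Q$ by distinct characters modulo $Q$ belong to distinct primitive forms. So this combination is nonzero. Hence $v=0$ for all $c$, and all $v_\psi$ vanish. ∎

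The next lemma uses a familiar averaging argument; compare [LR].

**7.3. Lemma.** *Let $\phi\in\mathcal V$ be nonzero, of level $N$. For all large primes $q\equiv1\pmod N$, the function $\kappa(h)=\int_{\mathbf R}(\phi|h)(x)\,dx$ on $(\mathbf Z/q)^\times$ is not constant.*

**Proof.** Let $\mathcal V^+$ be spanned by the $f\otimes x^je^{bx}$ of level $N$ with $\operatorname{Re}b\ge k/2$. Write $\phi(x)=\sum\phi_m(x)\exp(-2\pi me^x)$. For fixed $m\in N^{-1}\mathbf Z_{>0}$, and for $\phi$ in a bounded subset of a finite-dimensional subspace of $\mathcal V^+$, we claim that
$$\kappa(h)=O(\log^Cq),\qquad\frac1q\sum_h\kappa(h)e^{-2\pi iNmh/q}=\int\phi_m(x)e^{-2\pi me^x}dx+o(1).\tag{7.3}$$

Put $t'=1/(q^2t)$. Then $t^{k/2}(f|h)(it)=t'^{k/2}(f^*|h')(it')$. By cuspidality this is $O(e^{-ct-ct'})$, which gives the first estimate.

Average this expression against $e^{-2\pi iNmh/q}$. Orthogonality and Deligne's bound on the left side give
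$$t^{k/2}c_f(m)e^{-2\pi mt}+O(q^{-1}t^{-1/2-\varepsilon}e^{-ct}).$$
Weil's bound $2\sqrt q$ for Kloosterman sums on the right side gives $O(q^{-1/2}(q^2t)^{1/2+\varepsilon})$. Using the former for $t>q^{-3/2}$ and the latter for smaller $t$ proves (7.3).

If $\phi\ne0$, the integral in (7.3) is nonzero for some $m$. Indeed, take the least $d$ occurring in the expansion of $\phi$ in our basis, put $m=dp$, and apply 5.2 with $n=1$. Hence on the unit sphere of a finite-dimensional subspace, one of finitely many averages in (7.3) stays away from zero. For a constant $\kappa$ they would all be $O(q^{-1}\log^Cq)$. This settles the case $\phi\in\mathcal V^+$.

Otherwise write $\phi=\phi_1+\phi_2$, where $\phi_1\in\mathcal V^+$ and $\phi_2\ne0$ involves only $\operatorname{Re}b<k/2$. By (7.2), $\int\phi_2|h=\int\widetilde\phi_2|h'$. The element $\widetilde\phi_2$ lies in a fixed finite-dimensional subspace of $\mathcal V^+$ and has norm $M\ge q^c$ for some $c>0$. Apply the preceding argument to $\kappa/M$, as a function of $h'$. The contribution of $\phi_1$ is $o(1)$. ∎

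**7.4. Proof of Theorem 1.4.** Translation of $s$ permutes the reduced words freely. By 1.6, it is enough to prove algebraic independence over $R$.

Suppose that there is a relation $P\in R[y_w]$ between reduced words in $\mathcal W_{\le n}$. Take $n$ minimal, and then $\deg P$ minimal. By Theorem 1.2, $n\ge1$. By 3.6, we may take $P$ homogeneous. Let $B\subset\mathcal W_{\le n}$ be a finite set of reduced words which contains those occurring in $P$ and is stable under lowering the $j$'s. Let $N$ be a common level.

Since $P$ involves $\mathcal W_n$, there are a reduced word $u\in\mathcal W_{n-1}$ and a complex linear form $\lambda$ on $R[y_w]$ such that
$$\phi_\circ=\sum_\phi\lambda\big(\partial P/\partial y_{u\phi}\big)\,\phi\ne0,$$
where $\phi$ runs over the basis of $\mathcal V$.

For a word $v$ in letters of degree $0$, expand $\Lambda(v|h)=\sum_\psi\kappa_\psi(v)\psi(h)$ in characters modulo $q$. By 7.3, we can choose $|B|+1$ large primes $q\equiv1\pmod N$, and nontrivial characters $\psi_q$ modulo $q$, with
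$$\kappa_{\psi_q}(\phi_\circ)\ne0 .\tag{7.4}$$
Let $Q$ be the product of these primes, and $\chi_0$ the trivial character modulo $Q$.

For $w=\phi_0\cdots\phi_l$ write $w_{\le j}=\phi_0\cdots\phi_j$ and $w_{>j}=\phi_{j+1}\cdots\phi_l$. Almost everywhere,
$$1_{x_0<\dots<x_l}=\sum_{j=0}^l(-1)^j\,1_{x_0>\dots>x_j}\,1_{x_{j+1}<\dots<x_l}.$$
Together with the substitution $x\mapsto-x$, this gives
$$\Lambda(w)(-s)=\sum_{j=0}^l(-1)^j\Lambda(w_{>j})\,\Lambda(\phi_0^*\cdots\phi_j^*)(s),\tag{7.5}$$
where $\phi_0^*\cdots\phi_j^*\in\mathcal W_j$.

Fix one of the primes $q$ and a nontrivial character $\chi$ modulo $q$. We transform the relation in three steps.

1. Twist by $\chi$, using (7.1). The element $w^\chi$ is a nonzero constant times $\sum_h\overline\chi(h)\,w|h$.
2. Replace $s$ by $-s$, and apply (7.5) and (7.2). The common operator $T_{q^{-2}}$ can be dropped, because $P$ is homogeneous.
3. Twist by $\chi\chi_0$.

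For $|m|$ prime to $q$, the Gauss sum $\sum_h(\overline\chi\psi)(h)e^{2\pi iN|m|h'/q}$ is a nonzero constant times $(\overline\chi\psi)(|m|)$. So the result is a relation $P_q((\Lambda(x_w))_{w\in B})=0$, where
$$x_w=\sum_j(-1)^j\sum_{\psi\bmod q}g_\psi\,\kappa_\psi(w_{>j})\,(\widetilde w_{\le j})^{\psi\chi_0}.\tag{7.6}$$
The constants $g_\psi\ne0$ do not depend on $w$ or $j$. The polynomial $P_q$ is obtained from $P$ by a $\mathbf C$-automorphism of the group ring generated by the primes occurring in its coefficients.

The longest part of $x_w$ is a nonzero multiple of $\widetilde w^{\chi_0}$. By 7.2, the $x_w$ are independent over $R$. By minimality, no nonzero polynomial of degree less than $\deg P$ vanishes on the $\Lambda(x_w)$.

Let $F$ be the field of meromorphic functions on $\mathbf C$. Consider the map $w\mapsto d\Lambda(w)$ from $F\otimes_R\mathcal W$ to the Kähler differentials of $F$ over $R$. By the minimality of $n$, it is injective on $F\otimes_R\mathcal W_{<n}$. Its kernel contains the $|B|+1$ elements
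$$\omega_q=\sum_{w\in B}\frac{\partial P_q}{\partial y_w}(\Lambda(x))\otimes x_w .$$
Their components in $F\otimes_R\mathcal W_n$ lie in a single space of dimension at most $|B|$, because the span of the $\widetilde w$ does not depend on $q$. Hence a nontrivial $F$-linear combination of the $\omega_q$ lies in $F\otimes_R\mathcal W_{<n}$, and so is zero.

Take a prime $q$ occurring in this combination. The character $\psi_q\chi_0$ appears only in $\omega_q$. By 7.2, the coefficient of $\widetilde u^{\psi_q\chi_0}$ in $\omega_q$ vanishes. By (7.6), this means that the polynomial
$$\sum_\phi\kappa_{\psi_q}(\phi)\,\frac{\partial P_q}{\partial y_{u\phi}}$$
vanishes on the $\Lambda(x_w)$. Its degree is less than $\deg P$, so it is zero. The same then holds with $P$ in place of $P_q$. Applying $\lambda$ gives $\kappa_{\psi_q}(\phi_\circ)=0$, contrary to (7.4). ∎
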